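\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\title[Testable implications of isolation]{Sharp testable implications of isolation conditions in competing event settings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Separable effects can be read as direct and indirect effects when isolation conditions hold, that is, when each of two treatment components acts only on its own event. A central argument for these effects is that such reasoning can be falsified in a four-arm trial. The usual checks, however, cannot tell a failure of isolation from an unmeasured common cause of the two events. We determine what the trial reveals about isolation when common causes are unrestricted. We give a closed-form functional of the cause-specific cumulative incidences and prove that it is the sharp lower bound on the proportion of individuals in whom full isolation fails. This holds for any length of follow-up, provided that the all-cause risk in each arm is at most $2/3$, and this constant cannot be increased. In particular, an explicit family of Bell-type inequalities is necessary and sufficient for compatibility with full isolation. A trial can show that full isolation fails in a proportion almost as large as the risk itself, although it refutes neither partial isolation condition and any three of its arms are compatible with full isolation. We extend the bound to time-varying covariates and give a finite-sample confidence bound.
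\end{abstract}

\maketitle

\section{Introduction}

A blood pressure drug may raise the risk of kidney injury because it harms the kidneys, or because it keeps patients alive for longer. To distinguish such explanations, Stensrud et al.\ \cite{sep,gen}, building on Robins and Richardson \cite{rr}, decompose the treatment into a component $A_Y$ and a component $A_D$. The effects of these components are the \emph{separable effects}. They are direct and indirect effects under \emph{full isolation}: $A_Y$ affects the competing event only through the event of interest, and $A_D$ affects the event of interest only through the competing event.

A main reason to prefer these estimands is that the reasoning behind them can be falsified in a future trial that assigns the components separately \cite{gen,rrs}. But what can that trial falsify? It can test the dismissible component conditions of \cite{gen}, or the g-formula predictions derived from them. These generally fail when the two events have an unmeasured common cause, even if both components act exactly as claimed. Such causes are rarely implausible, and the dependence that they induce is not identified within an arm \cite{tsiatis}. A rejection therefore leaves open whether the investigator was wrong about the mechanism or only measured too few covariates.

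In this paper, we resolve this ambiguity. Without restricting the common causes, we find in closed form the smallest proportion of individuals in whom full isolation must fail, for all trials with risks of at most $2/3$ (Theorem \ref{thm:main}). It is zero exactly when the data can be explained by unmeasured common causes alone. We also find the joint constraints on the two partial isolation conditions (Theorem \ref{thm:joint}), which show that testing them separately can miss almost all of a violation. Finally, we allow the components to affect time-varying covariates (Theorem \ref{thm:cov}).

Several lines of work are related. The closest result for competing events is by Akhmedov \cite{akh}, who characterizes exclusion restrictions in a $2\times2$ design assuming that the latent event times have a common Archimedean copula. We allow any dependence. Recent bounds for separable effects \cite{binary,recant} concern mediation estimands in two-arm studies. For pairs of arms, our inequalities are versions of Pearl's instrumental inequality \cite{pearl} and use envelopes in the manner of Kitagawa \cite{kit}. Kwon and Roth \cite{kr} use such inequalities to bound the fraction of individuals who violate a single exclusion restriction. General methods \cite{kp,sachs} generate the constraints of a given discrete model, but do not supply a formula for arbitrary follow-up.

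The four-arm problem resembles a Bell experiment \cite{fine,dk} in which only the earlier of two outcomes is recorded. One consequence of our inequalities is due to Zohren and Gill \cite{zg}. Linear programming duality shows that a minimal fraction of exceptions equals the largest normalized violation of \emph{some} inequality \cite{abm}. Our contribution is to identify the inequalities and to prove that no others are needed.

Sections \ref{sec:data} and \ref{sec:iso} describe the data and the isolation conditions. Section \ref{sec:main} gives the main results and Section \ref{sec:cov} extends them to time-varying covariates. Section \ref{sec:est} concerns estimation, Section \ref{sec:ex} gives an example and Section \ref{sec:disc} is a discussion. Proofs are in the appendices.

\section{Observed data structure}\label{sec:data}

Consider a trial that randomly assigns $(A_Y,A_D)=(a,b)\in\{0,1\}^2$. We arrange the arms in a table with rows indexed by $a$ and columns by $b$, and write $a'=1-a$ and $b'=1-b$. As in \cite{gen}, $Y_k$ and $D_k$ indicate the event of interest (e.g.\ kidney injury) and the competing event (e.g.\ death) by interval $k=1,\dots,K+1$, and $D_k$ precedes $Y_k$.

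We number these indicators in temporal order by \emph{steps} $t=1,\dots,T$, where $T=2(K+1)$. Step $2k-1$ records $D_k$ and is a \emph{$D$-step}. Step $2k$ records $Y_k$ and is a \emph{$Y$-step}. The proofs do not require the two types to alternate, so either event may be divided into several causes.

Let $X^{ab}$ be the step of an individual's first event under assignment to $(a,b)$, with $X^{ab}=\infty$ if there is none. By randomization and consistency, the trial identifies
\[
p_{ab}(t)=\Pr(X^{ab}=t),\qquad F_{ab}(t)=\Pr(X^{ab}\le t),\qquad \pi=\max_{a,b}F_{ab}(T).
\]
Thus the $p_{ab}$ are the increments of the cause-specific cumulative incidences, and $\pi$ is the largest all-cause risk. Under loss to follow-up, our results apply whenever the $p_{ab}$ remain identified, for example by weighting within arms.

\section{Isolation conditions}\label{sec:iso}

Stensrud et al.\ \cite{gen} define isolation on a causal graph that includes all common causes, measured or not. Their counterfactuals are obtained by recursive substitution in the graph. The two conditions are:
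\begin{align}
&\text{every causal path from $A_Y$ to $D_{k+1}$ passes through some $Y_j$, $j\le k$;}\label{gY}\\
&\text{every causal path from $A_D$ to $Y_{k+1}$ passes through some $D_j$, $j\le k+1$.}\label{gD}
\end{align}
Together they give full isolation. Alone they give $A_Y$ and $A_D$ partial isolation, respectively. Consider the corresponding properties of one individual:
\begin{align}
&\text{for each $b$, if $X^{0b}\ne X^{1b}$, then the smaller of the two is a $Y$-step;}\label{IY}\\
&\text{for each $a$, if $X^{a0}\ne X^{a1}$, then the smaller of the two is a $D$-step.}\label{ID}
\end{align}
In words, the first thing that a component changes is its own event. We call an individual \emph{isolated} if both properties hold.

\begin{lemma}\label{lem:graph}
Condition \eqref{gY} implies \eqref{IY}, and \eqref{gD} implies \eqref{ID}, for every individual. An individual is isolated if and only if $X^{ab}=\min(S^a,R^b)$ for all $a,b$, where each $S^a$ is a $Y$-step or $\infty$ and each $R^b$ is a $D$-step or $\infty$.
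\end{lemma}

Hence any population of isolated individuals is generated by a graph with full isolation and one unmeasured baseline common cause, $U=(S^0,S^1,R^0,R^1)$. The dismissible component conditions then hold given $U$. We do not impose faithfulness.

A \emph{compatible population} is a joint law of the four $X^{ab}$ with marginals $p_{ab}$. For such a population, let $\theta_Y$, $\theta_D$ and $\theta$ be the probabilities that \eqref{IY} fails, that \eqref{ID} fails and that at least one of them fails. Let $\theta_{\min}$ be the minimum of $\theta$ over compatible populations. By Lemma \ref{lem:graph}, the data are compatible with full isolation if and only if $\theta_{\min}=0$.

\section{Testable implications of isolation}\label{sec:main}

\subsection{Full isolation}
Define the cumulative envelopes
\begin{equation}\label{env}
G_a(t)=\sum_{Y\text{-steps }s\le t}\max_b p_{ab}(s),\qquad
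H_b(t)=\sum_{D\text{-steps }s\le t}\max_a p_{ab}(s).
\end{equation}
For $a,b\in\{0,1\}$ and $0\le s\le t\le T$, consider the inequalities
\begin{align}
G_0(s)+G_1(s)+H_{b'}(s)+H_b(t)&\le F_{0b'}(s)+F_{1b'}(s)+F_{ab}(t),\label{B1}\\
H_0(s)+H_1(s)+G_{a'}(s)+G_a(t)&\le F_{a'0}(s)+F_{a'1}(s)+F_{ab}(t).\label{B2}
\end{align}
Let $V$ be the largest value of the left side minus the right side over all of these inequalities. Taking $s=t=0$ shows that $V\ge0$.

\begin{theorem}\label{thm:main}
Every compatible population has $\theta\ge V$. Furthermore:
\begin{enumerate}[(a)]
\item If $\pi\le2/3$, then $\theta_{\min}=V$. In particular, the data are compatible with full isolation if and only if \eqref{B1} and \eqref{B2} hold.
\item If $\pi>2/3$, then $\theta_{\min}\le V+3\pi-2$. For every $\pi\in(2/3,1]$ there are data with $V=0<\theta_{\min}$.
\end{enumerate}
\end{theorem}

For $s=t$, the inequalities say that the four envelopes sum to at most the sum of the risks in any three arms. The reason is that an isolated individual's earliest event always occurs in two arms at once. If everyone has an event, we obtain $G_0(T)+G_1(T)+H_0(T)+H_1(T)\le3$, which implies the inequality of \cite{zg}. The main content of the theorem is the converse: a population attaining $V$ can be constructed for any $K$.

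With discrete baseline covariates $L_0$, the theorem applies within strata. If all stratum risks are at most $2/3$, the sharp bound is $E\{V(L_0)\}$.

\subsection{Partial isolation}
The inequalities with $s=0$ involve only two arms. Their largest violations are
\[
V_Y=\max_{a,b,\,0\le t\le T}\{H_b(t)-F_{ab}(t)\},\qquad
V_D=\max_{a,b,\,0\le t\le T}\{G_a(t)-F_{ab}(t)\},
\]
so $V\ge\max(V_Y,V_D)$. The three numbers $V_Y$, $V_D$ and $V$ determine which combinations of failures can explain the data.

\begin{theorem}\label{thm:joint}
Suppose $\pi\le3/5$, and let $\tau_Y,\tau_D,\tau\ge0$. There is a compatible population with $\theta_Y\le\tau_Y$, $\theta_D\le\tau_D$ and $\theta\le\tau$ if and only if
\[
\tau_Y\ge V_Y,\qquad \tau_D\ge V_D,\qquad \min(\tau,\ \tau_Y+\tau_D)\ge V.
\]
These conditions are necessary for every $\pi$.
\end{theorem}

It is possible that $V_Y=V_D=0<V$ (Section \ref{sec:ex}). The trial then shows that one of the components acts on the wrong event, but cannot show which one.

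\subsection{Trials with fewer arms}
A natural future trial adds only one modified treatment to the two original arms. Such a trial cannot detect violations of the kind just described.

\begin{corollary}\label{cor:three}
If $V_Y=V_D=0$ and $\pi\le3/5$, then the data from any three arms are compatible with full isolation.
\end{corollary}

The original two-arm trial identifies only $p_{00}$ and $p_{11}$. The inequalities then describe everything that is known about the other two arms, jointly over all times.

\begin{corollary}\label{cor:two}
Suppose $\tau\ge0$ and $F_{00}(T)+F_{11}(T)+\tau\le1$. Under the sole assumption $\theta\le\tau$, the identified set for $(p_{01},p_{10})$ is the set of pairs of distributions for which $V\le\tau$.
\end{corollary}

This set is a polytope. It yields sharp bounds on all separable risk differences without the dismissible component conditions, with $\tau$ as a sensitivity parameter for isolation.

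\section{Time-varying covariates}\label{sec:cov}

Following \cite{gen}, suppose that we also measure covariates $L_k=(L_{A_D,k},L_{A_Y,k})$, here with finitely many values. The variables $Y_k$ and $L_{A_Y,k}$ form the \emph{$Y$-group}, and $D_k$ and $L_{A_D,k}$ form the \emph{$D$-group}. Let $\omega^{ab}$ be the complete history of these variables, in temporal order, under $(a,b)$. It may continue after the event of interest. We now call an individual isolated if
\begin{equation}\label{Istar}
\begin{aligned}
&\text{$\omega^{0b}$ and $\omega^{1b}$ are equal or first differ in the $Y$-group, for each $b$, and}\\
&\text{$\omega^{a0}$ and $\omega^{a1}$ are equal or first differ in the $D$-group, for each $a$.}
\end{aligned}
\end{equation}
As in Lemma \ref{lem:graph}, \eqref{Istar} holds if every causal path from either component to the other component's group passes through its own group. This is the $Z_k$ partition of \cite{gen} with measured intermediaries and arbitrary unmeasured common causes. Conversely, under \eqref{Istar}, each $Y$-group variable is a function of $a$, the past and $U=(\omega^{ab})_{a,b}$, and symmetrically for the $D$-group. The dismissible component conditions then hold given $U$.

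Fix a reference history $\omega^\circ$, for example the one with no events and no change in covariates. A \emph{step} is now a variable together with a value different from its reference value. Steps are ordered by variable, with ties broken arbitrarily, and have the type of their variable. Let $X^{ab}$ be the step at which $\omega^{ab}$ first leaves $\omega^\circ$, and define $p_{ab}$, $F_{ab}$ and $\pi$ as before. Let $h_t$ be the partial history that first leaves $\omega^\circ$ at step $t$ and ends there.

Write $P_{ab}(h)$ for the probability that $\omega^{ab}$ begins with $h$, and $hx$ for $h$ followed by the value $x$. Define recursively
\begin{equation}\label{rec}
g_a(h)=\begin{cases}
\max_bP_{ab}(h)&\text{if $h$ is complete},\\
\sum_xg_a(hx)&\text{if the next variable is in the $Y$-group},\\
\max\{\max_bP_{ab}(h),\ \max_xg_a(hx)\}&\text{if it is in the $D$-group}.
\end{cases}
\end{equation}
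Define $\tilde g_b(h)$ by exchanging the roles of $a$ and $b$ and of the two groups. In \eqref{env}, replace $\max_bp_{ab}(s)$ by $g_a(h_s)$ and $\max_ap_{ab}(s)$ by $\tilde g_b(h_s)$. Let $V^*$ be the resulting value of $V$, and let $\delta=\max_{a,b,\,t\le T}p_{ab}(t)$.

\begin{theorem}\label{thm:cov}
Under every joint law of the $\omega^{ab}$ with the observed marginals, \eqref{Istar} fails with probability at least $V^*$. If $\pi\le2/3$, there is such a law under which it fails with probability at most $V^*+3\delta$.
\end{theorem}

If the time of first departure from $\omega^\circ$ has a continuous distribution, then $\delta\to0$ as the intervals shrink. The condition on $\pi$ now requires a third of each arm to follow $\omega^\circ$. It suits covariates that record intermediate events, such as episodes of hypotension, rather than continuously varying measurements.

\section{Estimation}\label{sec:est}

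We return to the data of Section \ref{sec:data}, with at least $n$ independent, uncensored individuals in each arm. Because $V$ is convex in the $p_{ab}$, its plug-in estimator is biased upward. We instead minimize over a confidence band, as in Donoho \cite{donoho}. Put $\lambda_n=\{\log(8/\alpha)/(2n)\}^{1/2}$. Let $\widehat V$ be the minimum of $V$ over all data whose eight cause-specific cumulative incidences are uniformly within $\lambda_n$ of the empirical ones. This is a linear program.

\begin{proposition}\label{prop:ci}
For each envelope in \eqref{env}, suppose that follow-up splits into at most $j$ periods within each of which a single arm attains the maximum. With probability at least $1-\alpha$,
\[
V-(16j+4)\lambda_n\le\widehat V\le V\le\theta.
\]
\end{proposition}

Rejecting full isolation when $\widehat V>0$ is therefore a level $\alpha$ test for every $n$ and $K$. It does not require knowledge of $j$. When $\pi\le2/3$, it is consistent against every fixed alternative that is incompatible with full isolation.

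\section{Example: a violation that requires all four arms}\label{sec:ex}

Consider a hypothetical trial of blood pressure therapy, and let $0<q\le 3/\{5(K+2)\}$. In arms $(0,1)$ and $(1,0)$, a proportion $q$ dies in every interval and nobody has kidney injury. In arms $(0,0)$ and $(1,1)$, a proportion $q$ dies in the first interval, a proportion $q$ has kidney injury in every interval and there are no other first events. Then $\pi=(K+2)q$ and, for $t\ge1$,
\[
G_a(t)=q\lfloor t/2\rfloor,\quad H_b(t)=F_{01}(t)=F_{10}(t)=q\lceil t/2\rceil,\quad F_{00}(t)=F_{11}(t)=q\lfloor t/2\rfloor+q.
\]
Hence $V_Y=V_D=0$. By Theorem \ref{thm:joint}, the data are compatible with \eqref{IY} holding for everyone, and also with \eqref{ID} holding for everyone. By Corollary \ref{cor:three}, any three arms are compatible with full isolation. Yet $s=t=T$ gives
\[
\theta\ge V\ge4(K+1)q-(3K+4)q=\frac{K}{K+2}\,\pi.
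\]
With 30 monthly intervals and $q=0.01$, the largest risk is $31\%$, and full isolation fails in at least $29\%$ of patients.

\section{Discussion}\label{sec:disc}

When a four-arm trial contradicts the predictions from a two-arm trial, $V$ distinguishes the possible explanations. If $V>0$, no unmeasured common cause can rescue full isolation. If $V=0$ and risks are at most $2/3$, a single unmeasured baseline variable explains the cumulative incidences, and no test based on them can refute isolation. This does not show that isolation holds.

Some questions remain. Above $2/3$, $\theta_{\min}$ is the value of a finite linear program, but we have only the bounds of Theorem \ref{thm:main} in closed form. We do not know whether $3/5$ in Theorem \ref{thm:joint} or the term $3\delta$ in Theorem \ref{thm:cov} can be improved. Our construction also uses that both components are binary.

\begin{thebibliography}{99}
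\bibitem{sep} M. J. Stensrud, J. G. Young, V. Didelez, J. M. Robins and M. A. Hern\'an. Separable effects for causal inference in the presence of competing events. \emph{J. Amer. Statist. Assoc.}, 117:175--183, 2022.
\bibitem{gen} M. J. Stensrud, M. A. Hern\'an, E. J. Tchetgen Tchetgen, J. M. Robins, V. Didelez and J. G. Young. Generalized interpretation and identification of separable effects in competing event settings. arXiv:2004.14824, 2020. Revised version in \emph{Lifetime Data Anal.}, 27:588--631, 2021.
\bibitem{rr} J. M. Robins and T. S. Richardson. Alternative graphical causal models and the identification of direct effects. In \emph{Causality and Psychopathology}. Oxford University Press, 2010.
\bibitem{rrs} J. M. Robins, T. S. Richardson and I. Shpitser. An interventionist approach to mediation analysis. arXiv:2008.06019, 2020.
\bibitem{tsiatis} A. Tsiatis. A nonidentifiability aspect of the problem of competing risks. \emph{Proc. Natl. Acad. Sci. USA}, 72:20--22, 1975.
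\bibitem{akh} I. Akhmedov. Refutable exclusion restrictions in competing risks with categorical covariates. arXiv:2609.28866, 2026.
\bibitem{binary} \emph{Partial identification for binary causal mediation effects}. arXiv:2512.11549, 2025.
\bibitem{recant} \emph{Sharp mediation analysis with recanting witnesses}. arXiv:2612.15458, 2026.
\bibitem{pearl} J. Pearl. On the testability of causal models with latent and instrumental variables. In \emph{Uncertainty in Artificial Intelligence 11}, 435--443, 1995.
\bibitem{kit} T. Kitagawa. The identification region of the potential outcome distributions under instrument independence. \emph{J. Econometrics}, 225:231--253, 2021.
\bibitem{kr} S. Kwon and J. Roth. Testing mechanisms. arXiv:2404.11739, 2024.
\bibitem{kp} H. Kaido and K. Ponomarev. Testing exclusion and shape restrictions in potential outcomes models. arXiv:2512.20851, 2025.
\bibitem{sachs} M. C. Sachs, E. E. Gabriel, R. J. Evans and A. Sj\"olander. Deriving complete constraints in hidden variable models. arXiv:2601.11242, 2026.
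\bibitem{fine} A. Fine. Hidden variables, joint probability, and the Bell inequalities. \emph{Phys. Rev. Lett.}, 48:291--295, 1982.
\bibitem{dk} E. N. Dzhafarov and J. V. Kujala. Selectivity in probabilistic causality: where psychology runs into quantum physics. arXiv:1110.2388, 2011.
\bibitem{zg} S. Zohren and R. D. Gill. Maximal violation of the CGLMP inequality for infinite dimensional states. \emph{Phys. Rev. Lett.}, 100:120406, 2008.
\bibitem{abm} S. Abramsky, R. S. Barbosa and S. Mansfield. Contextual fraction as a measure of contextuality. \emph{Phys. Rev. Lett.}, 119:050504, 2017.
\bibitem{donoho} D. L. Donoho. One-sided inference about functionals of a density. \emph{Ann. Statist.}, 16:1390--1420, 1988.
\bibitem{lindley} D. V. Lindley. The theory of queues with a single server. \emph{Proc. Cambridge Philos. Soc.}, 48:277--289, 1952.
\bibitem{ff} L. R. Ford and D. R. Fulkerson. \emph{Flows in Networks}. Princeton University Press, 1962.
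\bibitem{massart} P. Massart. The tight constant in the Dvoretzky--Kiefer--Wolfowitz inequality. \emph{Ann. Probab.}, 18:1269--1283, 1990.
\end{thebibliography}

\appendix

\section{Proof of the lower bounds}\label{app:lower}

\begin{proof}[Proof of Lemma \ref{lem:graph}]
Under \eqref{gY}, recursive substitution expresses $D_{k+1}^{ab}$ as an individual-specific function of $b$ and $(Y_1^{ab},\dots,Y_k^{ab})$ that does not involve $a$. Suppose $X^{0b}\ne X^{1b}$ and the smaller is the step of $D_{k+1}$. Then $Y_1,\dots,Y_k$ vanish in both arms, so $D_{k+1}=1$ in both. This gives $X^{0b}=X^{1b}$, a contradiction. The argument for \eqref{gD} is symmetric.

For an isolated individual, let $R^b$ be the $D$-step among $X^{0b},X^{1b}$, or $\infty$ if there is none. By \eqref{IY}, $R^b$ is well defined and $R^b\ge X^{ab}$, with equality if $X^{ab}$ is a $D$-step. Define $S^a$ symmetrically. Then $X^{ab}=\min(S^a,R^b)$. Conversely, if $\min(S^0,R^b)\ne\min(S^1,R^b)$, the smaller is less than $R^b$ and is therefore a $Y$-step. This gives \eqref{IY}, and \eqref{ID} is symmetric.
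\end{proof}

We split each $p_{ab}(t)$ into a common part and an excess:
\begin{align*}
m_a(t)&=\min_bp_{ab}(t),&y_{ab}(t)&=p_{ab}(t)-m_a(t)&&\text{at $Y$-steps},\\
n_b(t)&=\min_ap_{ab}(t),&d_{ab}(t)&=p_{ab}(t)-n_b(t)&&\text{at $D$-steps}.
\end{align*}
Each quantity is zero at steps of the other type. Square brackets denote cumulative sums, so that $m_a[t]=\sum_{s\le t}m_a(s)$. Then
\begin{equation}\label{split}
\begin{gathered}
G_a(t)=m_a[t]+y_{a0}[t]+y_{a1}[t],\qquad H_b(t)=n_b[t]+d_{0b}[t]+d_{1b}[t],\\
F_{ab}(t)=m_a[t]+n_b[t]+y_{ab}[t]+d_{ab}[t].
\end{gathered}
\end{equation}
A $Y$-step $t$ is \emph{shared in row $a$} if $X^{a0}=X^{a1}=t$. A $D$-step $t$ is \emph{shared in column $b$} if $X^{0b}=X^{1b}=t$. By \eqref{IY} and \eqref{ID}, the earliest of an isolated individual's events across the four arms is shared.

\begin{lemma}\label{lem:lower}
Every compatible population has $\theta\ge V$, $\theta_Y\ge V_Y$ and $\theta_D\ge V_D$.
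\end{lemma}
\begin{proof}
Let $\mathcal I$ be the event that the individual is isolated. Clearly
\begin{equation}\label{cap}
m_a(t)\ge\Pr(\mathcal I,\ t\text{ shared in row }a),\qquad n_b(t)\ge\Pr(\mathcal I,\ t\text{ shared in column }b).
\end{equation}
At a $Y$-step, $G_a$ increases by $p_{a0}+p_{a1}-m_a$. At a $D$-step, $H_b$ increases by $p_{0b}+p_{1b}-n_b$. Substitute these expressions into \eqref{B1}. The terms $p_{0b'}$ and $p_{1b'}$ cancel, and by \eqref{cap} the left side minus the right side is at most $E(N-M1_{\mathcal I})$, where
\[
N=1\{X^{a'b}\text{ is a $Y$-step}\le s\text{ or a $D$-step}\le t\}-1\{X^{ab}\text{ is a $Y$-step in }(s,t]\}.
\]
Here $M$ counts the shared steps that are at most $s$ in either row or in column $b'$, or at most $t$ in column $b$.

We always have $N\le1$. Suppose that the individual is isolated and $N=1$. If some arm has an event by step $s$, the earliest event is shared, so $M\ge1$. Otherwise $X^{a'b}$ is a $D$-step in $(s,t]$ and $X^{ab}$ is not a $Y$-step $\le t$. Then \eqref{IY} forces $X^{ab}=X^{a'b}$, and again $M\ge1$. Thus $N-M1_{\mathcal I}\le1-1_{\mathcal I}$, whose expectation is $\theta$.

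For $s=0$ only \eqref{IY} was used, so we may take $\mathcal I$ to be the event that \eqref{IY} holds. This gives $\theta_Y\ge V_Y$. The claims for \eqref{B2} and $V_D$ are symmetric.
\end{proof}

\section{Proof of sharpness}\label{app:sharp}

A finite measure $\mu$ on quadruples $(X^{ab})$ \emph{fits} the data if $\mu(X^{ab}=t)=p_{ab}(t)$ for all $a,b$ and all finite $t$. If its total mass is at most one, adding event-free individuals gives a compatible population. We first construct a fitting measure and then reduce its mass.

\begin{lemma}\label{lem:build}
Let $\rho,\kappa,\varepsilon\ge0$ satisfy $\rho+\varepsilon\ge V_Y$, $\kappa+\varepsilon\ge V_D$ and $\gamma:=\rho+\kappa+\varepsilon\ge V$. There is a fitting measure of total mass $\gamma+m_0[T]+m_1[T]+n_0[T]+n_1[T]$ under which \eqref{IY} fails on mass at most $\rho+\varepsilon$, \eqref{ID} fails on mass at most $\kappa+\varepsilon$, and at least one fails on mass at most $\gamma$.
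\end{lemma}
\begin{proof}
We assign events step by step to a continuum of individuals. The arms in which an individual has no event yet are grouped into \emph{blocks}, each a row, a column or a single arm. Different blocks of one individual are handled separately. Let $r_a(t)$, $c_b(t)$ and $e_{ab}(t)$ be the masses of the blocks equal to row $a$, column $b$ and arm $(a,b)$ after step $t$.

Start with mass $\rho$ of individuals having two row blocks, mass $\kappa$ having two column blocks and mass $\varepsilon$ having four single blocks. At a $Y$-step $t$, proceed as follows.
\begin{enumerate}[(i)]
\item For each $a$, add new individuals of mass $m_a(t)$ with $X^{a0}=X^{a1}=t$. Their row $a'$ becomes a block.
\item For each $b$, choose $z_{ab}\in[0,y_{ab}(t)]$ with
\[
z_{0b}+z_{1b}=\min\{c_b(t-1),\ y_{0b}(t)+y_{1b}(t)\}.
\]
Take disjoint sets of column-$b$ blocks of masses $z_{0b}$ and $z_{1b}$. On the set of mass $z_{ab}$, put $X^{ab}=t$ and make $(a',b)$ a single block.
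\item For each $a,b$, put $X^{ab}=t$ on single blocks $(a,b)$ of mass $y_{ab}(t)-z_{ab}$, and remove these blocks.
\end{enumerate}
At a $D$-step, exchange rows with columns and $(m,y)$ with $(n,d)$. Arms that never receive an event get $\infty$.

If the procedure can be completed, the result fits and has the stated mass. A row block can be broken only at a $D$-step, so its two arms satisfy \eqref{ID}. Likewise, the two arms of a column block satisfy \eqref{IY}. An individual added in (i) has equal values in row $a$ and a block in row $a'$, and in each column the earlier event is the $Y$-step $t$. Hence all added individuals are isolated, and the three bounds follow.

Only (iii) can fail. It therefore suffices to show that the masses $e_{ab}(t)$, computed formally, are nonnegative. Define
\begin{gather*}
\Lambda_b(t)=y_{0b}[t]+y_{1b}[t]-n_{b'}[t],\qquad
\Gamma_a(t)=d_{a0}[t]+d_{a1}[t]-m_{a'}[t],\\
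W_{ab}(t)=y_{a'b}[t]+d_{ab'}[t].
\end{gather*}
The column masses obey Lindley's recursion \cite{lindley},
\[
c_b(t)=\max\{0,\ c_b(t-1)-\Lambda_b(t)+\Lambda_b(t-1)\},
\]
and the row masses obey the same recursion with $\Gamma_a$. By induction,
\[
c_b(t)+\Lambda_b(t)=\max\Big\{\kappa,\max_{0\le s\le t}\Lambda_b(s)\Big\},\qquad
r_a(t)+\Gamma_a(t)=\max\Big\{\rho,\max_{0\le u\le t}\Gamma_a(u)\Big\}.
\]
Counting the individuals who have no event yet in arm $(a,b)$ gives
\begin{align*}
e_{ab}(t)+r_a(t)+c_b(t)&=\gamma+m_{a'}[t]+n_{b'}[t]-y_{ab}[t]-d_{ab}[t]\\
&=\gamma+W_{ab}(t)-\Lambda_b(t)-\Gamma_a(t).
\end{align*}
Therefore
\begin{equation}\label{stock}
e_{ab}(t)=\gamma+W_{ab}(t)-\max\Big\{\kappa,\max_{s\le t}\Lambda_b(s)\Big\}-\max\Big\{\rho,\max_{u\le t}\Gamma_a(u)\Big\}.
\end{equation}
By \eqref{split}, we have the identities
\begin{align*}
\Lambda_b&=G_0+G_1+H_{b'}-F_{0b'}-F_{1b'},&\Gamma_a-W_{ab}&=H_b-F_{a'b},\\
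\Gamma_a&=H_0+H_1+G_{a'}-F_{a'0}-F_{a'1},&\Lambda_b-W_{ab}&=G_a-F_{ab'}.
\end{align*}
Since $W_{ab}$ is nonnegative and nondecreasing, it follows for $s,u\le t$ that
\begin{align*}
\kappa+\rho-W_{ab}(t)&\le\kappa+\rho,&
\kappa+\Gamma_a(u)-W_{ab}(t)&\le\kappa+V_Y,\\
\Lambda_b(s)+\rho-W_{ab}(t)&\le\rho+V_D,&
\Lambda_b(s)+\Gamma_a(u)-W_{ab}(t)&\le V.
\end{align*}
For the last bound, replace $W_{ab}(t)$ by $W_{ab}(\max\{s,u\})$. The resulting expression is the left side minus the right side of an instance of \eqref{B1} if $s\le u$, and of \eqref{B2} if $u\le s$. All four right sides above are at most $\gamma$, so \eqref{stock} is nonnegative.
\end{proof}

\begin{lemma}\label{lem:pack}
Let $\mu$ fit the data.
\begin{enumerate}[(a)]
\item There is a fitting measure of mass at most $5\pi/3$ that gives no more mass than $\mu$ to failure of \eqref{IY}, to failure of \eqref{ID}, and to their union.
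\item There is a fitting measure of mass at most $3\pi/2$ that gives no more mass than $\mu$ to their union.
\end{enumerate}
\end{lemma}
\begin{proof}
In each case, choose a fitting measure of minimal total mass $\Phi$ subject to the stated constraints. One exists because this is a feasible finite linear program. The \emph{event set} of a quadruple is the set of arms with $X^{ab}<\infty$. By minimality, no event set in the support is empty.

Two quadruples with disjoint event sets can be \emph{merged} by taking their coordinatewise minimum. If both satisfy \eqref{IY}, so does the merge. Indeed, if both have an event in the same column, both events are $Y$-steps by \eqref{IY}. Otherwise that column is copied from one of them. The same holds for \eqref{ID}. Merging equal positive masses thus preserves the fit and the constraints, and lowers $\Phi$. Consequently, any two event sets in the support intersect.

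If one arm lies in all event sets, then $\Phi\le\pi$. Otherwise there are no singletons. The event sets of size two intersect pairwise, which leaves two cases.

In the first case, they all lie within some three arms. Every event set then contains at least two of these arms, so $2\Phi\le3\pi$.

In the second case, they are the three pairs containing one arm, say $00$. Some event set omits $00$, and it must be $\{01,10,11\}$. Give weight $2/3$ to arm $00$ and $1/3$ to each other arm. Every event set has weight at least one, so $\Phi\le5\pi/3$. This proves (a).

For (b), we rule out the second case. Take equal positive masses of quadruples $Q_1,Q_2,Q_3,Q_4$ in the support with event sets
\[
\{00,01\},\qquad\{00,10\},\qquad\{00,11\},\qquad\{01,10,11\}.
\]
The quadruple $Q_3$ is not isolated, since it has no shared event. Remove from $Q_4$ its event in arm $01$ or its event in arm $10$. If $Q_4$ is isolated, its earliest event is shared in row $1$ or column $1$. We then choose the removal that leaves this shared pair, so that the remainder is isolated. Give the removed event to $Q_3$, and merge the remainder with whichever of $Q_1,Q_2$ has a disjoint event set. Four individuals have become three, with the same events and no more failures of isolation. This contradicts minimality.
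\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The lower bound is Lemma \ref{lem:lower}. Apply Lemma \ref{lem:build} with $\rho=\kappa=0$ and $\varepsilon=V$, and then Lemma \ref{lem:pack}(b). We obtain a fitting measure $\mu_1$ of mass at most $3\pi/2$ whose non-isolated mass is at most $V$. This proves (a).

Let $\pi>2/3$. Pad each $p_{ab}$, restricted to finite steps, to total mass $\pi$ with an atom at $\infty$. Any coupling $\mu_2$ of these four measures fits the data. For $x=2(1-\pi)/\pi$, the fitting measure $x\mu_1+(1-x)\mu_2$ has mass at most one. Its non-isolated mass is at most $V+(1-x)\pi=V+3\pi-2$.

It remains to give data with $V=0<\theta_{\min}$. Take $T=6$ and $q=\pi/2$. Put probability $q$ on each of the following steps, and the rest on $\infty$:
\[
\text{arm }00:\ 3,4;\qquad\text{arm }01:\ 3,6;\qquad\text{arms }10\text{ and }11:\ 2,3.
\]
If $q\le1/3$, these data are generated by three isolated types with probability $q$ each: $S^1=2$; $(R^0,S^0)=(3,6)$; and $(R^1,S^0)=(3,4)$. All other latent times are infinite. Thus $V=0$ for $q\le1/3$, and hence for all $q$, because $V$ is proportional to $q$.

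Now suppose that a compatible population has $\theta=0$. The following identities hold almost surely. By \eqref{ID}, $B:=\{X^{10}=2\}=\{X^{11}=2\}$. By \eqref{IY}, $B_b:=\{X^{0b}=3\}=\{X^{1b}=3\}$ for each $b$. So $B$ is disjoint from $B_0$ and $B_1$. By \eqref{ID}, $\{X^{00}=4\}\subset B_1$. These two sets have equal probability and therefore coincide, so $B_1$ is disjoint from $B_0$. Hence $3q\le1$, that is, $\pi\le2/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:joint}]
Necessity follows from Lemma \ref{lem:lower} and $\theta\le\theta_Y+\theta_D$. For sufficiency, put $v_Y=\min(\tau_Y,V)$ and $v_D=\min(\tau_D,V)$. Then $v_Y\ge V_Y$, $v_D\ge V_D$ and $v_Y+v_D\ge V$. Apply Lemma \ref{lem:build} with $\rho=V-v_D$, $\kappa=V-v_Y$ and $\varepsilon=v_Y+v_D-V$, and then Lemma \ref{lem:pack}(a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:three}]
By symmetry, omit arm $11$. Theorem \ref{thm:joint} gives a compatible population with $\theta_Y=0$ and another with $\theta_D=0$. Draw $(X^{00},X^{10})$ from the first, and $X^{01}$ given $X^{00}$ from the second. Define $R^b$ and $S^a$ as in the proof of Lemma \ref{lem:graph}, using only these three arms. The same argument gives $X^{ab}=\min(S^a,R^b)$ in each of them.
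\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:two}]
Necessity is Lemma \ref{lem:lower}. If $V\le\tau$, apply Lemma \ref{lem:build} with $\rho=\kappa=0$ and $\varepsilon=\tau$. By \eqref{split}, the total mass is at most $\tau+F_{00}(T)+F_{11}(T)\le1$.
\end{proof}

\section{Proof of the bounds with time-varying covariates}

Call a pair of complete histories \emph{permitted in a row} if they are equal or first differ in the $D$-group.

\begin{lemma}\label{lem:match}
Consider measures on permitted pairs of histories that both begin with $h$, with marginals dominated by $P_{a0}$ and $P_{a1}$. Their largest total mass is $P_{a0}(h)+P_{a1}(h)-g_a(h)$.
\end{lemma}
\begin{proof}
Form the bipartite graph of permitted pairs, with vertex weights $P_{a0}$ on one side and $P_{a1}$ on the other. By the max-flow min-cut theorem \cite{ff}, the largest mass is the total vertex weight minus the largest weight of a set of pairwise nonadjacent vertices. We show by backward induction that the latter is $g_a(h)$.

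If $h$ is complete, the graph is a single edge. If the next variable is in the $Y$-group, the graph is the disjoint union of the graphs for the $hx$. If it is in the $D$-group, any two vertices on opposite sides with different values of $x$ are adjacent. A nonadjacent set then lies on one side or within the graph for one $hx$. These are the three cases of \eqref{rec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cov}]
At a $Y$-step, redefine $m_a(t)$ as the maximal mass in Lemma \ref{lem:match} for $h=h_t$. Redefine $n_b(t)$ symmetrically, and let $y_{ab}$ and $d_{ab}$ be the remaining parts of $p_{ab}$. These are nonnegative, and \eqref{split} holds for the new envelopes.

If $X^{ab}$ differs between two arms, their histories first differ at the variable of the smaller step. Thus \eqref{Istar} implies \eqref{IY} and \eqref{ID}. With $\mathcal I$ the event \eqref{Istar}, Lemma \ref{lem:match} gives \eqref{cap}. The proof of Lemma \ref{lem:lower} now yields the lower bound $V^*$.

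For the upper bound, note that the proof of Lemma \ref{lem:build} uses only \eqref{split} and nonnegativity. Run it with $\rho=\kappa=0$ and $\varepsilon=V^*+\delta$. Then \eqref{stock} is always at least $\delta$. Operation (iii) needs mass at most $\delta$, so we can perform it on single blocks that existed before the current step.

Next we attach histories. A pair of arms assigned in (i) receives a pair of histories from a maximizing measure in Lemma \ref{lem:match}. An arm assigned at step $t$ in (ii) or (iii) receives a history from the remaining part of $P_{ab}$ on the histories that begin with $h_t$. Arms with $X^{ab}=\infty$ receive $\omega^\circ$. This reproduces the probabilities of all histories other than $\omega^\circ$.

For an added individual, the two arms in any row or column either form the pair assigned in (i), or both follow $\omega^\circ$, or have different values of $X$. In the last case, \eqref{IY} and \eqref{ID} show that the histories first differ in the correct group. Hence all added individuals satisfy \eqref{Istar}.

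It remains to reduce the mass. Merge quadruples of histories with disjoint event sets by keeping, in each arm, the history that differs from $\omega^\circ$, if any. Call a quadruple \emph{good} if it is isolated, or is the merge of two isolated quadruples whose event sets are the two rows or the two columns. A good quadruple with one to three events is isolated, and its earliest event is shared. It follows that:
\begin{itemize}
\item a merge of good quadruples with disjoint nonempty event sets is good;
\item a quadruple whose event set is a diagonal is not good;
\item a good quadruple with three events remains good if we keep only its shared earliest pair.
\end{itemize}
These are the only properties of isolation used to prove Lemma \ref{lem:pack}(b). We therefore obtain a fitting measure of mass at most $3\pi/2\le1$ that gives mass at most $V^*+\delta$ to quadruples that are not good.

Finally, consider the good, non-isolated quadruples that are merges of two rows. Suppose that they have mass $w>0$, and let $w_a(t)$ be the mass whose row $a$ leaves $\omega^\circ$ at step $t$. Pair their two rows again independently, which preserves the marginals. Each row has a shared $Y$-step, so the result is isolated whenever the two steps differ. They coincide on mass
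\[
\sum_t w_0(t)w_1(t)/w\le\max_tw_0(t)\le\delta.
\]
Do the same for merges of two columns, and add individuals who follow $\omega^\circ$ in all arms until the mass is one. The non-isolated mass is at most $V^*+3\delta$.
\end{proof}

\section{Proof of the confidence bound}

\begin{proof}[Proof of Proposition \ref{prop:ci}]
In each arm, order the outcomes as the $Y$-steps in increasing order, then $\infty$, then the $D$-steps in decreasing order. The resulting distribution function contains one cumulative incidence and the complement of the other. Its empirical version has uniform error greater than $\lambda_n$ with probability at most $2e^{-2n\lambda_n^2}=\alpha/4$ \cite{massart}. Hence, with probability at least $1-\alpha$, the true data lie in the band and $\widehat V\le V$.

On this event, any data in the band have cumulative incidences within $2\lambda_n$ of the truth. Fix an inequality that attains $V$. Each of its four true envelopes is a sum of increments of cumulative incidences over at most $j$ periods, and so involves at most $2j-1$ evaluations at positive times. For any other data, the envelope is at least the corresponding sum. The three all-cause risks involve six further evaluations. Thus all data in the band violate this inequality by at least $V-2\lambda_n\{4(2j-1)+6\}=V-(16j+4)\lambda_n$.
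\end{proof}

\end{document}
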